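\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\tc}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\mathrm{PM}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Zero sets and regularity in unitarily invariant norms]{Zero sets and regularity of phase space observables in unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the trace, Hilbert-Schmidt and operator norms, the zero set of the Weyl transform of a trace class operator decides whether its phase space translates span a dense subspace. For the Schatten norms with $1<p<2$ it does not. We study this question for a general unitarily invariant norm, in terms of the norm $\phi(n)$ of a projection of rank $n$. We give a zero set criterion whenever $\phi(n)=O(\sqrt n\,(\log n)^k)$ for some $k$. This bound is optimal: no function growing faster than all powers of $\log n$ can take their place. Moreover, if $\phi(n)\geq\sqrt n\exp((\log\log n)^a)$ for large $n$, with $a>2$, then the zero set decides only for norms equivalent to the trace norm. All counterexamples are states.
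\end{abstract}

\maketitle

\section{Introduction}
What a covariant phase space measurement reveals about a quantum system depends on the zeros of a single function. In this paper we determine how far this principle extends.

We work with one degree of freedom, so that $X=\R^2$ and $\mathcal H=L^2(\R)$. Let $W(x)$ be the Weyl operators and $\alpha_x(T)=W(x)TW(x)^*$. A state $T$, i.e., a positive operator of trace one, generates the observable whose outcome density in the state $\rho$ is $\tr[\rho\,\alpha_x(T)]$. Put
\[
\widehat T(x)=\tr[TW(x)],\qquad Z(T)=\{x\in X\mid \widehat T(x)=0\}.
\]
The main theorem of Kiukas, Lahti, Schultz and Werner \cite[Prop.~4]{KLSW}, a quantum version of Wiener's theorems \cite{Wiener}, concerns the conditions
\begin{itemize}
\item[(Z1)] $Z(T)=\emptyset$,
\item[(Z2)] $Z(T)$ is a null set,
\item[(Z3)] $Z(T)$ is nowhere dense.
\end{itemize}
They are equivalent to the density of the span of the $\alpha_x(T)$ in the trace norm, the Hilbert-Schmidt norm and the operator norm, respectively. The last property is informational completeness. More generally, density in a unitarily invariant norm means that the measurement separates the operators of the dual ideal. For which norms is this a property of $Z(T)$?

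For the Schatten norms the answer is known. If $p\geq2$, the dual objects have square integrable transforms, and so the zero set decides (see \cite[Sect.~2.2]{LO}). If $1<p<2$, it does not, by the theorem of Lev and Olevskii \cite{LO}, which is carried over to operators in \cite[Prop.~7]{KLSW}. Lev \cite{Lev} treats the related Piatetski-Shapiro phenomenon in certain Orlicz spaces, such as logarithmic perturbations of $\ell^q$ with $q>2$. Other developments concern localization operators \cite{LS}, general abelian phase spaces \cite{FG,FLW} and, on the classical side, weighted $\ell^2$ spaces \cite{BLM}.

One might conclude that zero sets decide up to the Hilbert-Schmidt norm and no further. This is not so. Let $\phi(n)$ be the norm of a projection of rank $n$. We show in Prop.~\ref{main} that a single criterion works for all norms with $\phi(n)=O(\sqrt n(\log n)^k)$, without any smoothness of $\widehat T$, and that this bound is best possible. In Prop.~\ref{fail} we extend the Lev-Olevskii theorem to every norm with $\phi(n)\geq\sqrt n\exp((\log\log n)^a)$, $a>2$, which is not equivalent to the trace norm. We do not obtain a classification of all individual norms. The remaining range is described in Sect.~\ref{sec:ext}.

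\section{Notations and preliminaries}
Let $\tc$ be the trace class and $\Pi$ the parity operator. We use the convolutions $f*B=\int f(x)\alpha_x(B)\,dx$ and $(B*B')(x)=\tr[B\alpha_x(\Pi B'\Pi)]$, where $dx=dq\,dp/2\pi$, and the following facts from \cite{Werner,KLSW}. The space $L^1(X)\oplus\tc$ is a commutative Banach algebra. The symplectic Fourier transform and the Weyl transform are injective, turn convolutions into products, and preserve $2$-norms. The span of the translates of $T$ has the same trace norm closure as $L^1*T$. The oscillator ground state $T_0=|\psi_0\rangle\langle\psi_0|$ has $\widehat T_0(x)=e^{-|x|^2/4}$, the set $L^1*T_0$ is dense in $\tc$, and $\tc*T_0$ is dense in $L^1$.

A unitarily invariant norm is given by applying a symmetric norm $\Phi$ on sequences to the singular values \cite{Simon}. On infinite sequences $\Phi$ is the supremum over finite sections, and $\Phi'$ is the dual norm. A sequence of $n$ ones has $\Phi$-norm $\phi(n)$ and $\Phi'$-norm $n/\phi(n)$. The norm $\Phi$ is inequivalent to the trace norm iff $\phi(n)=o(n)$. We put
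\[
v_j=2^{-j/2}\phi(2^j),\qquad w_j=\log v_j\qquad(j\geq0),
\]
so that $v_{j+1}\leq\sqrt2\,v_j$. By convexity,
\begin{equation}\label{flat}
\|a\|_\infty\leq t,\quad\|a\|_1\leq nt\quad\Longrightarrow\quad\Phi(a)\leq t\,\phi(n).
\end{equation}
Suppose $\|a\|_2\leq1$ and $\|a\|_1\leq2^{j/2}$. Order the entries by decreasing modulus. For $l<j$ let $a_l$ consist of those with rank in $[2^l,2^{l+1})$, and let $a_j$ be the rest. Then
\begin{equation}\label{layers}
a=\sum_{l=0}^ja_l,\quad\|a_l\|_\infty\leq2^{-l/2},\quad\|a_l\|_1\leq2^{l/2},\quad\text{so}\quad\Phi(a)\leq\sum_{l=0}^jv_l.
\end{equation}
Let $N_j(a)$ be the $\ell^2$ norm of the $2^j$ largest entries of $a$. This is a symmetric norm, and $N_j^2$ is subadditive on disjointly supported sequences. We have
\begin{equation}\label{dual}
\Phi'(a)\leq\sum_jN_j(a)/v_j,\qquad N_j(a\otimes b)\leq N_j(a)N_j(b).
\end{equation}
The first bound follows from the same splitting by rank. The second holds because any set of $2^j$ pairs lies in a product of two sets of size $2^j$. If $\|a\|_2\leq1$ and $\|a\|_\infty\leq2^{-k/2}$, then
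\begin{equation}\label{shift}
N_j(a\otimes b)\leq\begin{cases}N_{j-k}(b),&j\geq k,\\ 2^{(j-k)/2}N_0(b),&j\leq k.\end{cases}
\end{equation}
Indeed, a sum of $2^j$ squared moduli of entries of $a\otimes b$ has the form $\sum t_l|b_l|^2$ with $0\leq t_l\leq1$ and $\sum t_l\leq2^{j-k}$.

On a torus, of finite or countable dimension, we apply $\Phi,\Phi',N_j$ to Fourier coefficients. The $\ell^1,\ell^2,\ell^\infty$ norms of the coefficients are written $\|\cdot\|_\A$, $\|\cdot\|_2$, $\|\cdot\|_\PM$, and $\A$ is the algebra of absolutely convergent Fourier series. Multiplication by $u\in\A$ has norm at most $\|u\|_\A$ in every symmetric norm. By Wiener's lemma \cite{Rudin}, if $f,h\in\A$ and $f$ has no zero on $\supp h$, then $h\in f\A$. We call $g\in\A(\T)$ {\it cyclic} if $g\A(\T)$ is $\Phi$-dense in $\A(\T)$, or equivalently if its $\Phi$-closure contains $1$. Products of cyclic functions are cyclic.

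\section{Regularity and zero sets}

\begin{definition}
An operator $T\in\tc$ is {\bf $\Phi$-regular} if its translates span a $\Phi$-dense subspace of $\tc$. A closed set $Z\subset X$ is {\bf $\Phi$-negligible} if the space $\tc_Z$ of those $B\in\tc$ for which $\widehat B$ has compact support disjoint from $Z$ is $\Phi$-dense in $\tc$.
\end{definition}

\begin{proposition}\label{main}
Let $d(n)\geq1$ be nondecreasing, with $\log d(n)=O((\log n)^\beta)$ for some $0<\beta<1$. Then the following are equivalent.
\begin{itemize}
\item[(1.1)] $\liminf_n\log d(n)/\log\log n<\infty$.
\item[(1.2)] For every $\Phi$ with $\phi(n)=O(\sqrt n\,d(n))$, an operator $T\in\tc$ is $\Phi$-regular iff $Z(T)$ is $\Phi$-negligible.
\item[(1.3)] For every such $\Phi$, the $\Phi$-regularity of a state $T$ depends only on $Z(T)$.
\end{itemize}
The implication (1.3)$\Rightarrow$(1.1) needs no upper bound on $d$.
\end{proposition}

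\begin{proposition}\label{fail}
Suppose that $\Phi$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $\phi(n)=o(n)$ and $w_j/(\log j)^2\to\infty$.
\item[(b)] $w_j/\log j\to\infty$, and for every $K$ there are arbitrarily large $j_*$ such that $v_j\geq v_{j_*}^K$ for all $j\geq2j_*$.
\end{itemize}
Then there are states $T,T'$ with $Z(T)=Z(T')$ such that $T$ is $\Phi$-regular and $T'$ is not.
\end{proposition}

For the Hilbert-Schmidt and operator norms the criterion in (1.2) takes the forms (Z2) and (Z3). It also covers stronger norms, for instance those of the Lorentz ideals $\tc_{2,r}$ with $1\leq r<2$. Thus, among the ideals $\tc_{p,r}$ with $1<p<\infty$ and $1\leq r\leq\infty$, the zero set decides exactly when $p\geq2$.

Prop.~\ref{fail} comes from the following classical statement, which is proved in Sects.~\ref{sec:con} and \ref{sec:blocks}.

\begin{proposition}\label{circle}
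Under (a) or (b) there is a cyclic $g\in\A(\T)$, $g\geq0$, whose zero set supports a distribution $S\neq0$ with $\Phi'(S)<\infty$.
\end{proposition}

\begin{proof}[Proof of Prop.~\ref{main}]
The implication (1.2)$\Rightarrow$(1.3) is trivial.

\step{(1.1)$\Rightarrow$(1.2).}
Let $Z=Z(T)$ and $T^\sharp=\Pi T^*\Pi$. The function $f=(T*T_0)*(T^\sharp*T_0)$ has the real transform $|\widehat T|^2\widehat T_0^2$, with zero set $Z$. We scale $T$ so that $\|f\|_1\leq\frac12\log2$. For $B\in\tc_Z$, Wiener's lemma gives $g\in L^1$ with $\widehat g\widehat f=1$ on $\supp\widehat B$. Then $B=g*f*B\in L^1*T$. So negligibility implies regularity, for every $\Phi$.

Conversely, let $T$ be $\Phi$-regular. Then so is $T^\sharp$. Convolution by $T*T_0$ is $\Phi$-bounded on $\tc$, and its range $(\tc*T_0)*T$ is $\Phi$-dense. The same holds for $T^\sharp*T_0$. Hence $f^{*m}*\tc$ is $\Phi$-dense for every $m$. Let $\omega$ be a $\Phi$-continuous functional vanishing on $\tc_Z$. It suffices to show that $\omega$ vanishes on $f^{*m}*\tc$ for some $m$. Passing to a power is familiar from the case of H\"older continuous transforms \cite{Herz}. Here we find $m$ by the argument behind the Gelfand-Hille theorem.

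Fix $B\in\tc$ with $\|B\|_1=1$, and put
\[
B_z=\sum_{n\geq0}\frac{(iz)^n}{n!}\,f^{*n}*B,\qquad h(z)=\omega(B_z).
\]
Let $I\subset L^1$ be the closure of the ideal of functions whose transform has compact support disjoint from $Z$. The functional $g\mapsto\omega(g*B)$ vanishes on $I$. The characters of $L^1/I$ are the points of $Z$, so $f$ has spectral radius zero in this quotient. Therefore $h$ is entire of exponential type zero.

For real $t$ we have $\widehat B_t=e^{it\widehat f}\widehat B$. So $\|B_t\|_2\leq1$, while $\|B_t\|_1\leq2^{j/2}$ with $j=\lceil|t|\rceil$. By \eqref{layers}, $|h(t)|\leq C(1+j)\,d(2^j)$. In particular $\log^+|h(t)|\leq C(1+|t|^\beta)$, and so \cite[Ch.~III.E]{Koosis}, for non-real $z$,
\[
\log|h(z)|\leq\frac1\pi\int\frac{|\mathrm{Im}\,z|}{|t-z|^2}\log^+|h(t)|\,dt.
\]
By (1.1) there is $k$ with $d(2^Y)\leq Y^k$ for infinitely many integers $Y$. Take such a $Y$ and $|z|=Y^{1-\beta}$. The part $|t|\leq Y$ contributes at most $(k+1)\log Y+C$ to the right hand side, and the rest contributes $O(|z|Y^{\beta-1})=O(1)$. By Cauchy's estimates, $h$ is a polynomial of degree at most $(k+1)/(1-\beta)$. This bound does not depend on $B$, so any larger $m$ will do.

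\step{(1.3)$\Rightarrow$(1.1).}
Suppose (1.1) fails. Choose $2\leq n_1<n_2<\dots$ with $k!\log j\leq\min(j/16,\log d(2^j))$ for $j\geq n_k$. Put $s(j)=0$ for $j\leq n_1$ and $s(j)=k!\log j$ for $n_k<j\leq n_{k+1}$. Define
\[
w_j=\min_{0\leq l\leq j}\Bigl(s(l)+\frac{j-l}4\Bigr),\qquad
\Phi(a)=\sup_j\,e^{w_j}2^{-j/2}\sum_{l=1}^{2^j}a^*_l,
\]
where $a^*$ is the decreasing rearrangement of $|a|$. Since $0\leq w_{j+1}-w_j\leq\frac14<\frac12\log2$, this norm has $v_j=e^{w_j}$, as the notation requires. Moreover $s(\lceil3j/4\rceil)\leq w_j\leq s(j)$. Hence $\phi(n)=O(\sqrt n\,d(n))$, $w_j/\log j\to\infty$, and $w_j\geq k\,w_{n_k}$ for $j\geq2n_k$. So $\Phi$ satisfies (b), and Prop.~\ref{fail} shows that (1.3) fails.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{fail}]
Take $g$ and $S$ from Prop.~\ref{circle}, rotated so that $g(0)\neq0$. Let $E$ be the zero set of the cyclic function $f_1(y)=g(y)g(-y)$. Let $f_2$ be a function with zero set $E$ which is a $C^\infty$-convergent sum of even nonnegative functions, each vanishing near $E$. Then $f_2S=0$. Let $\Delta$ be a triangle function of mean one, centred at $0$ and with support disjoint from $E$. It has nonnegative coefficients. Put
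\[
g_l(y)=f_l(y)+\Delta(y)\sum_{n\in\Z}|\widehat f_l(n)|(1+\cos ny),\qquad l=1,2.
\]
These even functions lie in $\A$, have nonnegative coefficients, and have zero set $E$. Also $g_2S=0$. By Wiener's lemma $g_1$ is $f_1$ times an invertible element of $\A$, so it is cyclic. Normalize by $g_l(0)=1$. Then
\[
T_l=\sum_n\widehat g_l(n)\,\alpha_{(n,0)}(T_0)
\]
are states with $\widehat T_l(q,p)=g_l(p)\widehat T_0(q,p)$, so $Z(T_1)=Z(T_2)$.

The vectors $\psi_n=W(n,0)\psi_0$ have Gaussian overlaps, so the map $V:\ell^2(\Z)\to\mathcal H$, $e_n\mapsto\psi_n$, is bounded. Hence $u\mapsto\sum\widehat u(n)\alpha_{(n,0)}(T_0)=V\,\mathrm{diag}(\widehat u)V^*$ is $\Phi$-continuous. As $g_1$ is cyclic, $T_0$ lies in the $\Phi$-closed span of the translates of $T_1$. So $T_1$ is $\Phi$-regular.

The functional $\omega(B)=\sum_n\widehat S(n)\langle\psi_n|B\psi_n\rangle$ is $\Phi$-continuous, since the diagonal of $V^*BV$ has norm at most $\|V\|^2\Phi(B)$. The numbers $\omega(\alpha_{(k,0)}T_0)$ are the coefficients of the product of $S$ with the positive smooth function $\sum_ne^{-n^2/2}e^{iny}$, so $\omega\neq0$. But for all $x$,
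\[
\omega(\alpha_xT_2)=\sum_k\widehat{g_2S}(k)\,e^{-|x-(k,0)|^2/2}=0.
\]
So $T_2$ is not $\Phi$-regular.
\end{proof}

\section{Cyclic functions with large zero sets}\label{sec:con}
Norms far from the Hilbert-Schmidt norm are handled by the work of Lev and Olevskii. A compact $E\subset\T$ is a {\it Helson set} if there is $\delta>0$ such that $\limsup_{|n|\to\infty}|\widehat\mu(n)|\geq\delta\|\mu\|$ for all measures $\mu$ on $E$. They prove that for every $q>2$ some Helson set supports a distribution $S\neq0$ with $\widehat S\in\ell^q$ \cite[Sect.~4]{LO}. If $\liminf w_j/j>0$, then $\Phi'\leq C\|\cdot\|_q$ for some $q>2$, by \eqref{dual} and H\"older's inequality. In this case Prop.~\ref{circle} follows from the next lemma, which for $\ell^p$ is in \cite[Sect.~5]{LO}.

\begin{lemma}\label{helson}
If $\phi(n)=o(n)$ and $E$ is a Helson set, then some cyclic $g\geq0$ vanishes on $E$.
\end{lemma}
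\begin{proof}
By duality, for each $N$ there is a real $e\in\A$ with $e=1$ on $E$, $\|e\|_\A\leq2/\delta$, and no frequencies in $[-N,N]$. Averaging over rapidly increasing $N$ makes $\|e\|_\PM$ arbitrarily small, and hence $\Phi(e)$ too, by \eqref{flat}. Using such functions $e_k$ and numbers $t_k>0$, put $g_0=0$, $g_k=g_{k-1}+t_k(1-e_k)^2$ and $Q_k=(g_{k-1}+t_k)^{-1}$. Then $1-Q_kg_k=t_kQ_k(2-e_k)e_k$. Choose first $t_k\leq2^{-k}/(1+\sum_{l<k}\|Q_l\|_\A)$, and then $e_k$ with $\Phi(1-Q_kg_k)<1/k$. The limit $g$ satisfies $\Phi(1-Q_kg)\to0$.
\end{proof}

Under (b) we have $v_{j_*}^K\leq v_{2j_*}\leq v_02^{j_*}$, so $\liminf w_j/j=0$. After multiplying $\Phi$ by a constant, we may therefore assume in this section and the next that
\begin{equation}\label{standing}
w_j\geq1,\qquad w_j/\log j\to\infty,\qquad\liminf w_j/j=0.
\end{equation}
We measure distributions in the symmetric norms
\[
\|S\|_{(L)}=\sum_{j\geq0}(1+j)^LN_j(S)/v_j,
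\]
which satisfy $\Phi'(S)\leq\|S\|_{(L)}\leq C_L\|S\|_2$. We work on $\T^{\mathbb N}$ with one distinguished coordinate $x$, and return to the circle at the end. Coordinates which have not yet been used are called {\it fresh}. We always leave infinitely many of them.

\subsection*{Two lemmas on cutoffs}
The first is a standard random construction in the manner of Salem.

\begin{lemma}\label{bump}
For integers $n,h\geq1$ there are $\chi,\kappa\in C^\infty(\T)$ such that $0\leq\kappa\leq1$, $\kappa=1$ near $\supp\chi$, $\int\kappa\leq h/n$, $\|\kappa\|_\A\leq C\sqrt h$, and
\[
\max\bigl(\|\chi-1\|_\PM,\ n^{-1/2}\|\chi-1\|_2,\ n^{-1}\|\chi-1\|_\A\bigr)\leq C\sqrt{\log(2n)/h}.
\]
\end{lemma}
\begin{proof}
By Hoeffding's inequality and a union bound, there are $h$ points whose empirical measure $\mu$ satisfies $|\widehat\mu(k)|\leq C\sqrt{\log(2|k|)/h}$ for all $k\neq0$. Let $\rho_n$ be a fixed smooth mollifier scaled to $[-1/n,1/n]$, and let $U$ be the $3/n$-neighbourhood of the points. Take $\chi=\mu*\rho_n$ and $\kappa=1_U*\rho_n$. Then $\widehat\chi(0)=1$ and $|\widehat\chi(k)|\leq C\sqrt{\log(2n)/h}\,(1+|k|/n)^{-2}$ for $k\neq0$. Finally, $\|\kappa\|_\A\leq\|1_U\|_2\|\rho_n\|_2$.
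\end{proof}

The second lemma lets us bound $\Phi$ by a single $v_j$, after a correction on a small set. This is why no monotonicity of $v_j$ will be needed. For $u\in\A$ put
\[
\Psi(u)=\inf_{j\geq1}\ j^3v_j\max\bigl(\|u\|_2,\,2^{-j/2}\|u\|_\A\bigr).
\]

\begin{lemma}\label{correct}
Let $u\in\A$ and $0<\delta<1$. There are $\tilde u\in\A$ and a smooth function $0\leq\zeta\leq1$ of finitely many fresh variables such that $\|1-\zeta\|_2\leq\delta$, $\tilde u=u$ near $\supp\zeta$, and $\Phi(\tilde u)\leq C_\delta\Psi(u)$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to obtain $\Phi(\tilde u)\leq C_\delta j^3v_j$ when $\|u\|_2\leq1$ and $\|u\|_\A\leq2^{j/2}$. Split $u=\sum_{l\leq j}u_l$ as in \eqref{layers}. For each $l<j$ take $\chi_l,\kappa_l$ in a fresh variable, with $h=2^{j-l}$ and $n=\lceil j/\delta^2\rceil h$. Put
\[
\zeta=\prod_{l<j}(1-\kappa_l),\qquad\tilde u=u_j+\sum_{l<j}u_l(1-\chi_l).
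\]
Then $\|1-\zeta\|_2^2\leq\sum\int\kappa_l\leq\delta^2$, and all $\chi_l$ vanish near $\supp\zeta$. Each summand of $\tilde u$ has $\PM$-norm at most $C_\delta j^{3/2}2^{-j/2}$ and $\A$-norm at most $C_\delta j^{3/2}2^{j/2}$. Now use \eqref{flat}.
\end{proof}

\subsection*{Tails}
We use Malliavin's method \cite{Malliavin}, \cite[Ch.~7]{Rudin} of composing distributions with functions $F$ for which $\|e^{itF}\|_\PM$ decays quickly. The coefficients of $e^{it\cos y}$ are $i^kJ_k(t)$, and $\sum_k|J_k(t)|\leq1+2|t|$ by the Cauchy-Schwarz inequality. The continuous function $\max_k|J_k(t)|$ is less than $1$ for $t\neq0$, and is $O(|t|^{-1/3})$ by van der Corput's lemma. So we may fix $c>0$ such that it is at most $|2t|^{-2c}$ for $|t|\geq1$.

A {\it tail} is a function $F=\sum_nb_n\cos y_n$ of distinct variables other than $x$, with $b_n>0$ summable. For $t>0$,
\[
\|e^{\pm itF}\|_\A\leq H(t):=\prod_n(1+2tb_n),\qquad
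\|e^{\pm itF}\|_\PM\leq\prod_{tb_n\geq1}(2tb_n)^{-2c}.
\]
The {\it standard} tail has $b_n=n^{-2}$, and its positive multiples are called {\it fast}. For the standard tail,
\begin{equation}\label{fast}
\|e^{itF}\|_\A\leq e^{C\sqrt{|t|}},\qquad\|e^{itF}\|_\PM\leq2^{-c\sqrt{|t|}}\quad\text{if }|t|\geq1.
\end{equation}
Put $\Lambda(\delta)=\sum_j\min(1,2^{j/2}\delta)/v_j$. Then $\|u\|_{(0)}\leq\Lambda(\|u\|_\PM)$ for unimodular $u$, and by \eqref{standing},
\[
\Lambda(2^{-s})\leq C\bigl(2^{-s/2}+\sup_{j\geq s}v_j^{-1/2}\bigr).
\]
A tail has {\it order} $R$ if $\Lambda(\|e^{itF}\|_\PM)=O(|t|^{-R})$. Fast tails have every order. We also need tails which only just achieve a given order.

\begin{lemma}\label{slow}
For $R\geq1$ and $\eps>0$ there are a tail of order $R$ with $\log H(t)=O(t^{1/5})$, a number $\gamma>0$, and a sequence of integers $j\to\infty$ along which $w_j=o(j)$ and $H(v_j^{2\gamma})\leq2^{\eps j}$.
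\end{lemma}
\begin{proof}
Let $a_n=\min\{w_j\mid j\geq nw_j\}$. By \eqref{standing} the minimum exists. It is nondecreasing in $n$ and is attained at some $j_n\geq na_n\geq n$, so $a_n/\log n\to\infty$. As coefficients take the numbers $e^{-a_n/(4R)}$, each repeated $\mu=\lceil4R/c\rceil$ times. They are $O(n^{-5})$, whence $\log H(t)=O(t^{1/5})$.

For large $t$, let $n$ be maximal with $a_n\leq2R\log t$. Then $\mu n$ coefficients are at least $t^{-1/2}$, so $\|e^{itF}\|_\PM\leq t^{-c\mu n}\leq2^{-s}$ with $s=4Rn\log t$. For $j\geq s$, either $w_j>j/(n+1)$ or $w_j\geq a_{n+1}$. In both cases $w_j\geq2R\log t$. So the tail has order $R$.

Now let $j=j_n$ and $t=v_j^{2\gamma}=e^{2\gamma a_n}$, with $\gamma\leq1/(16R)$. The factors of $H(t)$ belonging to indices $n'>n$ have product at most $\exp(2\mu\sum_{n'}e^{-a_{n'}/(8R)})\leq C$. So $H(t)\leq C(3t)^{\mu n}\leq e^{3\gamma\mu j}$ for large $n$. It remains to take $\gamma$ small.
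\end{proof}

\subsection*{Configurations}
For $a\in\Z^r$ write $|a|=\max|a_l|$. A {\it configuration} consists of
\begin{itemize}
\item a trigonometric polynomial $P\geq0$ on some $\T^r$, and a distribution $\Sigma$ supported in $\{P=0\}$;
\item a smooth $\T^r$-valued map $\Theta^0$, and smooth functions $B$ and $\beta$ with disjoint supports and $\beta\geq0$, all depending on finitely many variables;
\item tails $F_1,\dots,F_r$ in disjoint sets of further variables, such that
\begin{equation}\label{adm}
\sum_{a\in\Z^r}|\widehat\Sigma(a)|\min_l\Lambda(\|e^{i\eta a_lF_l}\|_\PM)<\infty\quad\text{for all }\eta>0.
\end{equation}
\end{itemize}
Fast tails always satisfy \eqref{adm}. We put $\Theta=\Theta^0+(F_1,\dots,F_r)$ and
\[
f=P(\Theta)+\beta,\qquad S=B\,\Sigma(\Theta),\qquad\Sigma(\Theta)=\sum_a\widehat\Sigma(a)e^{ia\cdot\Theta},
\]
and often refer to the configuration as $(f,S)$. In the norm $\|\cdot\|_{(0)}$ the last series is dominated by \eqref{adm} with $\eta=1$, whatever $\Theta^0$ is. Mollifying $\Sigma$ and passing to the limit shows that
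\begin{equation}\label{support}
uS=0\quad\text{if $u\in\A$ and $f>0$ on $\supp u$.}
\end{equation}

\begin{lemma}\label{exchange}
Given a configuration, let $F'_1,\dots,F'_r$ be tails in fresh variables which also satisfy \eqref{adm}, and let $\eps>0$. Then there is a configuration with the same $P,\Sigma,B,\beta$ and with tails $\eta F_l'$, $0<\eta<\eps$, such that $\Theta'$ differs from $\Theta$ by real functions of $\A$-norm less than $\eps$, and $\|S'-S\|_{(0)}<\eps$.
\end{lemma}
\begin{proof}
First add $\eta F'$ to $\Theta$. As $\eta\to0$, each $e^{ia\cdot\Theta}$ changes by $o(1)$ in $\A$, and the series remains dominated by \eqref{adm} for $F$. Fix a small $\eta$. Now replace $F$ by a long partial sum, and include this sum in $\Theta^0$. Dominated convergence applies again, this time by \eqref{adm} for $F'$.
\end{proof}

The remaining ingredient is the following lemma, proved in Sect.~\ref{sec:blocks}. It is the only place where (a) or (b) is needed beyond \eqref{standing}.

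\begin{lemma}\label{block}
For all integers $m,L\geq1$ there are configurations with fast tails and $\beta=0$, together with $u,Q\in\A$ satisfying $u=1-f^mQ$ near $\supp B$, for which $\|S-1\|_{(L)}+\Psi(u)$ is arbitrarily small.
\end{lemma}

We call these configurations {\it blocks}. They allow us to make any configuration almost cyclic by a small change.

\begin{lemma}\label{onestep}
For every configuration $(f,S)$ and $\eps>0$ there are a configuration $(f',S')$ and $Q\in\A$ such that $\|f'-f\|_\A$, $\|S'-S\|_{(0)}$ and $\Phi(1-Qf')$ are all less than $\eps$.
\end{lemma}
\begin{proof}
By Lemma~\ref{exchange} we may assume that the tails are fast. Fix an integer $R\geq1$ with $\sum|\widehat\Sigma(a)|(1+|a|)^{-R}<\infty$. By \eqref{fast}, for some $c'>0$,
\[
N_j(S)\leq C\sup_a\,(1+|a|)^R\min\bigl(1,2^{j/2-c'\sqrt{|a|}}\bigr)\leq C(1+j)^{2R}.
\]
Apply Lemma~\ref{slow} with the parameters $2R$ and $1/(4r)$, and call the resulting tail {\it slow}. Fix an integer $m\geq2/\gamma$, and $\delta>0$ small compared with $\eps/(1+\|S\|_{(0)})$.

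\step{Adjoining a block.}
Take a block for $m$ and $L=2R$ in fresh variables, and mark its data by the subscript $1$. For small $\lambda>0$, form the configuration
\[
P(\theta)+\lambda P_1(\theta'),\qquad\Sigma\otimes\Sigma_1,\qquad(\Theta,\Theta_1),\qquad BB_1,\qquad\beta.
\]
Its function is $f+\lambda f_1$ and its distribution is $S\otimes S_1$. By \eqref{dual},
\[
\|S\otimes S_1-S\|_{(0)}\leq C\|S_1-1\|_{(2R)}.
\]
We choose the block so that this quantity and $C_\delta\Psi(u_1)$ are small.

Now use Lemma~\ref{exchange} to replace the first $r$ tails by small multiples of the slow tail, and the others by new fast tails. Condition \eqref{adm} holds: a minimum is at most a geometric mean, so the minimum in \eqref{adm} at $(a,a')$ is $O((1+|a|)^{-R}(1+|a'|)^{-R'})$ for every $R'$. We keep the notation $\Theta$, $\Theta_1$, $f_1=P_1(\Theta_1)$ for the perturbed objects, and put $\tilde f=P(\Theta)+\lambda f_1+\beta$. A small change of $u_1$ in $\A$ restores the identity $u_1=1-f_1^mQ_1$ near $\supp B_1$, and $C_\delta\Psi(u_1)$ stays small.

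\step{Making $P(\Theta)^m$ small.}
Let $\rho$ be a smooth probability density on $\R^r$, supported in the unit ball, with $|\widehat\rho(\xi)|\leq Ce^{-|\xi|^{1/2}}$. Let $\kappa_t$ be the convolution of $t^r\rho(t\,\cdot)$ with the indicator of the $2/t$-neighbourhood of $\{P=0\}$. Then $\kappa_t=1$ near $\{P=0\}$, and $P\leq C/t$ on $\supp\kappa_t$. Put $z=(P^m\kappa_t)(\Theta)$, so that $|z|\leq Ct^{-m}$. Since $\Theta^0$ is smooth,
\[
\|z\|_\A\leq C\sum_ae^{-|a/t|^{1/2}}(1+|a|)^CH(|a|)^r\leq Ct^{C'}H(t^2)^r.
\]
Here the terms with $|a|>t^2$ have bounded sum, because $|a/t|^{1/2}\geq|a|^{1/4}$ for them. Take $t=v_j^\gamma$, with $j$ large in the sequence of Lemma~\ref{slow}. Then $\|z\|_2\leq Cv_j^{-2}$ and $\|z\|_\A\leq2^{j/4+o(j)}\leq v_j^{-2}2^{j/2}$. Hence $\Psi(z)\leq Cj^3/v_j\to0$.

\step{Conclusion.}
Apply Lemma~\ref{correct} to $u_1$ and to $z$. Let $\zeta$ be the product of the two cutoffs, and replace $BB_1$ by $B'=BB_1\zeta$. By \eqref{dual}, this changes the distribution by at most $2\delta$ times its norm.

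Consider the ideal of $\A$ generated by $\tilde f$ and the functions vanishing near $\supp B'$. It contains $\beta$, and by Wiener's lemma also $1-\kappa_t(\Theta)$. Modulo this ideal,
\[
1\equiv u_1+f_1^mQ_1\equiv u_1+(-\lambda)^{-m}P(\Theta)^mQ_1\equiv\tilde u_1+(-\lambda)^{-m}\tilde zQ_1.
\]
Since $\lambda$ and $Q_1$ were fixed before $j$, the last expression has $\Phi$-norm less than $\eps$ for large $j$. So $\Phi(1-Q'\tilde f-h)<\eps$ for some $Q',h\in\A$, with $h$ vanishing near $\supp B'$.

Choose a smooth $\beta'\geq0$, depending on the variables of $B'$, which is positive on $\supp h$ and has support disjoint from $\supp B'$. Add a small multiple of it to $\beta$. The resulting $f'$ still satisfies $\Phi(1-Q'f'-h)<\eps$, and now $h\in f'\A$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{circle} under \eqref{standing}]
Suppose we substitute $y_l=\lambda^lx$ for finitely many non-tail variables $y_1,\dots,y_n$, with $\lambda$ a large integer. This is a contractive homomorphism of $\A$, and it takes configurations to configurations. For a fixed trigonometric polynomial and large $\lambda$ it only rearranges the coefficients, keeping the constant term. So, as $\lambda\to\infty$, the symmetric norms and the constant term of the image of any $u\in\A$ tend to those of $u$. Since the domination \eqref{adm} is uniform, the same holds for $\|S\|_{(0)}$ and $\widehat S(0)$.

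Fix $C_0>\|1\|_{(0)}$. We construct configurations $(f_k,S_k)$, functions $g_k\geq0$ and $Q_k$ in $\A$ depending on $x$ alone, and $\delta_k>0$, such that
\[
\|f_k-g_k\|_\A<\delta_k,\qquad\|S_k\|_{(0)}<C_0,\qquad|\widehat S_k(0)|>\tfrac12,
\]
and, for $k\geq1$, $\delta_k\leq\delta_{k-1}/2$ and
\[
\|g_k-g_{k-1}\|_\A<\delta_{k-1},\qquad\Phi(1-Q_kg_k)<\tfrac1k,\qquad\delta_k\|Q_k\|_\A\leq\tfrac1k.
\]
Start with $P=\beta=0$, $\Sigma=B=1$, $g_0=0$ and $\delta_0=1$. At step $k$, apply Lemma~\ref{onestep} to $(f_{k-1},S_{k-1})$ with a very small $\eps$. We may take $Q$ to be a trigonometric polynomial, and we choose $\delta_k\leq\delta_{k-1}/2$ with $\delta_k\|Q\|_\A\leq1/k$. Next, use Lemma~\ref{exchange} to pass to very small fast tails in fresh variables. Then both $P(\Theta)+\beta$ and $P(\Theta^0)+\beta$ are as close to $f'$ as we wish. Finally, substitute for all variables other than $x$ which occur in $Q,\Theta^0,B,\beta$. For large $\lambda$, the images of the configuration, of $P(\Theta^0)+\beta$ and of $Q$ serve as $(f_k,S_k)$, $g_k$ and $Q_k$.

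The $g_k$ converge in $\A(\T)$ to some $g\geq0$ with $\|g-g_k\|_\A\leq2\delta_k$. So $\Phi(1-Q_kg)\to0$, and $g$ is cyclic. Along a subsequence, the coefficients of $S_k$ at the characters $e^{inx}$ converge to those of a distribution $S$ on $\T$ with $\Phi'(S)\leq C_0$ and $\widehat S(0)\neq0$. Since $f_k\to g$ uniformly, \eqref{support} shows that $S$ is supported in $\{g=0\}$.
\end{proof}

\section{Construction of the blocks}\label{sec:blocks}
In both constructions the $l$-th component of $\Theta$ is a variable $y_l$ plus a function of other variables. Hence the functions $e^{ia\cdot\Theta}$ have disjoint spectra, and composition with $\Theta$ preserves $2$-norms. The $F_l$ are standard tails.

\begin{proof}[Proof of Lemma~\ref{block} under (b)]
Fix $r\geq16m/c$ and $K>32r+64m+8$. Let $j_*\to\infty$ as in (b), and write $v=v_{j_*}$, so that $v^K\leq v_02^{j_*}$. Constants may depend on $m,r,L,\Phi$. Put $n=\lceil v^8\rceil$, $\lambda=2^{j_*/(8m)}$ and
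\[
Y(\theta)=\sum_{l=1}^r\cos^{2n}(\theta_l/2),\quad P=(1-Y)^2,\quad\Theta_l=y_l+\lambda\cos y_l'+F_l/n.
\]
Take $B=1$ and $u=1-P(\Theta)^m$. We have $0\leq Y\leq r$, $\|Y\|_2\leq Cn^{-1/4}$ and $\|Y(\Theta)\|_\A\leq Cn\lambda$. Therefore
\[
\|u\|_2\leq Cv^{-2},\qquad\|u\|_\A\leq Cv^{16m}2^{j_*/4}\leq Cv^{-2}2^{j_*/2},
\]
and $\Psi(u)\leq Cj_*^3/v\to0$.

The open set $U=\{Y<1\}$ lies in the cube $(0,2\pi)^r$. Put
\[
G=\partial_1\cdots\partial_r(\theta_1\cdots\theta_r1_U),\qquad\Sigma=1_U-G.
\]
Then $\Sigma$ vanishes on $U$ and on $\{Y>1\}$, so it is supported in $\{P=0\}$. Since $\|1-1_U\|_2\leq\|Y\|_2\to0$, it remains to estimate $G(\Theta)$.

We have $|\widehat G(a)|\leq C|a|^r$, and $\widehat G(a)=0$ unless all $a_l\neq0$. For such $a$ the variables $y_l'$ contribute a factor of at most $\lambda^{-cr}\leq2^{-2j_*}$ to $\|e^{ia\cdot\Theta}\|_\PM$. So
\[
N_j(G(\Theta))\leq C\sum_a|a|^r\min\bigl(1,2^{j/2-2j_*-c\sqrt{|a|/n}}\bigr).
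\]
This is at most $Cn^{2r}2^{-j_*}$ for $j\leq2j_*$, and at most $Cn^{2r}(1+j)^{4r}$ for all $j$. For $j\geq2j_*$ we have $v_j\geq v^{K/2}\sqrt{v_j}$. Hence $\|G(\Theta)\|_{(L)}\leq Cv^{16r-K/2}\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{block} under (a)]
Now the dimension $r$ will grow, and the constants $C,C_1,\dots,C_4$ are absolute. Let $r$ be large and even, let $\ell\geq1$, and put
\[
Y(\theta)=\sum_{l=1}^r\cos\theta_l,\qquad\Theta_l=y_l+\ell^2F_l.
\]

\step{The distribution.}
Write $\langle a\rangle=\sum_l\sqrt{|a_l|}$. For $0<z\leq1$ and a distribution $U$ on $\T^r$, put $[U]_z^2=\sum_a|\widehat U(a)|^24^{-cz\langle a\rangle}$. By \eqref{fast}, $N_j(e^{ia\cdot\Theta})\leq\min(1,2^{j/2-c\ell\langle a\rangle})$. Since $\min(1,t)\leq t^{z/\ell}$ and the spectra are disjoint,
\begin{equation}\label{pull}
N_j(U(\Theta))\leq2^{zj/(2\ell)}[U]_z.
\end{equation}
We have $[e^{itY}]_z=b_z(t)^r$, where $b_z(t)^2=\sum_kJ_k(t)^24^{-cz\sqrt{|k|}}$. Now
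\[
b_z(t)\leq Cz^{-1}(1+t^2)^{-1/6},\qquad b_1(t)^2\leq1-(1-4^{-c})(1-J_0(t)^2).
\]
As $J_0(t)=1-t^2/4+O(t^4)$ and $|J_0(t)|<1$ for $t\neq0$, there is an absolute $0<\sigma\leq\frac16$ with $b_1(t)\leq(1+t^2)^{-\sigma}$ for all $t$.

Let $\nu=\lfloor\sigma r\rfloor$, $D=\nu/6$ and $P=(Y-D)^2$. We approximate a distribution on $\{Y=0\}$ by its Taylor expansion at $\{Y=D\}$. This plays the part of Kahane's extrapolation lemma in \cite{LO}. The polynomial $E(t)=\sum_{n<\nu}(itD)^n/n!$ satisfies
\[
|E(t)e^{-itD}-1|\leq|tD|^\nu/\nu!\leq|t/2|^\nu,
\]
and $\int|t/2|^\nu(1+t^2)^{-\nu}dt\leq C2^{-\nu}$. Hence $\int|E(t)|(1+t^2)^{-\nu}dt\leq C/\sqrt r$. Since $|J_0|\leq b_1$, the number
\[
I=\int E(t)e^{-itD}J_0(t)^r\,dt=\int J_0(t)^r\,dt+O(2^{-\nu})
\]
satisfies $|I|\geq1/(C\sqrt r)$. Define
\[
\Sigma=I^{-1}\int_\R E(t)\,e^{it(Y-D)}\,dt.
\]
Then $\widehat\Sigma(0)=1$, $[\Sigma]_1\leq C$ and $[\Sigma]_z\leq C(C/z)^r$. The coefficients of $\Sigma$ are bounded, because $\max_k|J_k(t)|=O(|t|^{-1/3})$. If $\rho$ is a mollifier on $[-1,1]$, inserting the factor $\widehat\rho(\eps t)$ in the integral gives a function supported in $\{|Y-D|\leq\eps\}$. Letting $\eps\to0$ shows that $\Sigma$ is supported in $\{P=0\}$.

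Put $S_0=\Sigma(\Theta)$. The bound on $[\Sigma]_1$, and \eqref{pull} with $z=\min(1,r\ell/j)$, give
\begin{equation}\label{profile}
\|S_0-1\|_\PM\leq C2^{-c\ell},\qquad N_j(S_0)\leq C\Bigl(1+\frac j{r\ell}\Bigr)^{C_1r}.
\end{equation}

\step{The test function.}
Let $\delta>0$ be small, $k=\lfloor\delta r\rfloor\geq1$, and
\[
u_0=1-\bigl(1-(Y(\Theta)/D)^k\bigr)^{2m}\ \in\ 1+P(\Theta)^m\A.
\]
Khintchine's inequality gives $\|Y^n\|_2\leq(nr)^{n/2}$. Only powers $k\leq n\leq2mk$ occur in $u_0$. So there is $C_2\geq1$ such that
\[
\|u_0\|_2\leq\eps_0:=4^m(C_2m\delta)^{k/2},\qquad\text{provided }C_2m\delta\leq1.
\]
By \eqref{fast}, $\|u_0\|_\A\leq4^m(Ce^{C\ell})^{2mk}$. If $\ell\geq\log(1/\delta)$, this is at most $\eps_02^{s/2}$ with $s=\lceil C_3mk\ell\rceil$.

\step{The choice of scale.}
For large $M$ put $\tau=\max_{j\geq1}j/(v_j^{1/M}-1)$. By \eqref{standing} the maximum is attained, say at $j_*$. Thus
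\begin{equation}\label{touch}
v_j\geq(1+j/\tau)^M\quad\text{for all $j$, with equality at $j=j_*$.}
\end{equation}
All limits below are for $M\to\infty$. We have $\liminf\tau/M\geq j/w_j$ for each $j$, so $\tau/M\to\infty$. From $1\leq w_{j_*}\leq Mj_*/\tau$ we get $j_*\to\infty$. Also $M\geq w_{j_*}/\log(1+j_*)$, so (a) gives $M/\log j_*\to\infty$. We take
\[
\tau_*=\tau+j_*,\qquad\ell=2C_1\tau_*/M,\qquad r=2\lceil\delta^{-1}(L+7)\log j_*\rceil,
\]
where $\delta$ depends only on $m$ and is fixed below. Then $\ell\to\infty$ and
\[
\ell/j_*\leq2C_1(1/w_{j_*}+1/M)=o(1/\log j_*).
\]
Hence $s=o(j_*)$. Since $2C_1r\leq M$ for large $M$, Bernoulli's inequality and \eqref{profile} give
\begin{equation}\label{profile2}
N_j(S_0)\leq C(1+j/\tau_*)^{M/2}\leq C\sqrt{v_j}.
\end{equation}
By \eqref{profile}, $N_j(S_0-1)\to0$ for fixed $j$. So $\|S_0-1\|_{(L)}\to0$ by dominated convergence.

\step{The cutoff.}
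Let $j_0=j_*-s$ and $V=(1+j_0/\tau)^M$. Then
\[
v_02^{j_0/2}\geq v_{j_0}\geq V=v_{j_*}(1-s/\tau_*)^M\geq v_{j_*}e^{-C_4mk}.
\]
Take $\chi,\kappa$ from Lemma~\ref{bump} in a fresh variable, with $n=2^{j_0}$ and $h=\lceil nj_*^{2L+6}/V^2\rceil$. For large $M$ we have $\sqrt{h/n}\leq2j_*^{L+3}/V$. Put $B=\chi$ and $u=\kappa u_0$. Then $u=u_0$ near $\supp B$, and $S-S_0=(\chi-1)\otimes S_0$.

Both $\|\chi-1\|_2$ and $2^{j_0/2}\|\chi-1\|_\PM$ are at most $CVj_*^{-L-2}$, so we can apply \eqref{shift} and \eqref{profile2}. For $j\leq j_0$ we use $v_j\geq2^{(j-j_0)/2}V$ and get
\[
N_j(S-S_0)/v_j\leq Cj_*^{-L-2}.
\]
For $j=j_0+l$, \eqref{touch} gives $v_j\geq V(1+l/\tau_*)^M$. Since $\tau_*/M=o(j_*)$, we get for large $M$
\[
N_j(S-S_0)/v_j\leq Cj_*^{-L-2}(1+l/\tau_*)^{-M/2}\leq C(j_*+l)^{-L-2}.
\]
Summing, $\|S-S_0\|_{(L)}=O(1/j_*)$. Hence $\|S-1\|_{(L)}\to0$.

Finally, $\|u\|_2$ and $2^{-j_*/2}\|u\|_\A$ are at most $C\eps_0\sqrt{h/n}$. So
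\[
\Psi(u)\leq C\,4^mj_*^{L+6}\bigl(C_2m\delta\,e^{2C_4m}\bigr)^{k/2}.
\]
Fix $\delta$ so that the expression in brackets is at most $e^{-2}$. Since $k\geq(L+7)\log j_*$, we obtain $\Psi(u)\to0$.
\end{proof}

\section{Strict implications}
The criterion in Prop.~\ref{main} is in general none of (Z1)--(Z3). For example, when $\phi(n)\asymp\sqrt n\log n$, it lies strictly between (Z1) and (Z2).

\begin{proposition}\label{strict}
Suppose $\phi(n)=o(n)$ and $\limsup\phi(n)/\sqrt{n\log n}=\infty$. Then some $\Phi$-regular state violates (Z1), and some state satisfying (Z2) is not $\Phi$-regular.
\end{proposition}
\begin{proof}
A point is a Helson set, so Lemma~\ref{helson} and the construction of $T_1$ in the proof of Prop.~\ref{fail} give the first state.

For the second, take $h=\lfloor n/4\rfloor$ in Lemma~\ref{bump}. Then $\supp\chi$ has normalized measure at most $\frac14$. By \eqref{flat} for $\Phi'$, the norm $\Phi'(\chi-1)\leq C\sqrt{n\log n}/\phi(n)$ can be made arbitrarily small. Form a product $\prod_k\chi_k(\lambda_ky)$ of such functions. Choose $\chi_k$ so that the $k$-th factor changes the product by at most $4^{-k}\Phi'(1)$ in the norm $\Phi'$, whatever the integer $\lambda_k$ is. Then take $\lambda_k$ so large that the measure of the support is at least halved. The product converges to some $S\neq0$ with $\Phi'(S)<\infty$, supported on a compact null set. The construction of $T_2$ gives the required state.
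\end{proof}

\section{Extensions and the remaining range}\label{sec:ext}
Props.~\ref{main}, \ref{fail} and \ref{strict} hold for any finite number of degrees of freedom, with the same proofs. One translates the Gaussian along a single position axis. Prop.~\ref{circle} also establishes the Piatetski-Shapiro phenomenon for the duals of all norms satisfying (a) or (b). Indeed, a measure $\mu$ on $\{g=0\}$ satisfies $g\mu=0$, and so it must vanish if $\Phi'(\mu)<\infty$.

Prop.~\ref{main} shows which upper bounds on $\phi$ guarantee a zero set criterion, but it does not settle each norm which violates them. For $\phi(n)\asymp\sqrt n\exp((\log\log n)^a)$ we have shown that the zero set decides if $a\leq1$, and that it does not if $a>2$. We do not know the answer for $1<a\leq2$, nor for general irregular $\phi$ outside the hypotheses of Props.~\ref{main} and \ref{fail}.

\end{document}
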